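\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IM}{\mathcal{M}}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\CR}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Obstruction bundles in local symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
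We give an elementary proof of Fabert's obstruction bundle theorem for
multiple covers of a rigid immersed curve with elliptic ends. Stokes'
theorem replaces the asymptotic winding theory, and no gluing is used.
We also determine over which holomorphic buildings the fibre can be
taken to be the cokernel.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we reprove the theorem on which Fabert's local symplectic
field theory \cite{F1} is built. That theory counts the branched covers
of one punctured holomorphic curve. Such covers are rarely regular, and
the theorem provides the finite-dimensional bundle in which they are to
be perturbed.

Let $(X,J)$ be a four-dimensional symplectic manifold with cylindrical
ends, all of whose closed Reeb orbits are nondegenerate, and let
$v:S'\to X$ be a simple holomorphic curve. We write
$\IM=\IM_{v,d}(\Gamma^+,\Gamma^-)$ for the moduli space of genus zero
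covers $u=v\circ\varphi$, where $\varphi:S\to S'$ has degree $d$ and $u$
has the ordered asymptotic orbits $\Gamma^\pm$. We write $\IM^0$ for the
space of parametrized covers and $\CM$ for the compactification of $\IM$
by buildings \cite{BEHWZ}. Each $\varphi$ has $b=d\chi(S')-\chi(S)$
branch points, counted with multiplicity, and $D_u$ denotes the
linearized Cauchy-Riemann operator.

\begin{theorem}\label{main}
Let $v$ be rigid and immersed with elliptic asymptotic orbits, and let
$\ind u=0$ for $u\in\IM$.
\begin{itemize}
\item[(i)] For all $u\in\IM$ we have $\ker D_u=T_u\IM^0$, and the
cokernels of the operators $D_u$ form a smooth bundle $\Coker$ of rank
$2b$ over $\IM$.
\item[(ii)] The bundle $\Coker$ extends to a smooth bundle over $\CM$.
\item[(iii)] The set $\CM^*\subset\CM$ of buildings whose cokernel has
dimension $2b$ is open, and over it the cokernels themselves fit
together to a smooth bundle extending $\Coker$.
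\end{itemize}
\end{theorem}

Parts (i) and (ii) are the main theorem of \cite{F1} as it is stated in
the body of that paper, see (\cite{F1}, theorem 1.1, corollary 1.2 and
theorem 1.3). The introduction and subsection 1.4 of \cite{F1} also take
each boundary fibre to be the cokernel of the building. This requires
$\CM^*=\CM$, and by (iii) it is true whenever that necessary condition
holds. We do not prove it unconditionally, because the condition can
fail.

\begin{proposition}\label{sharp}
If $v$ has at most two punctures, then $\CM^*=\CM$. There is an example
with three punctures and $d=5$ in which $\CM^*\neq\CM$.
\end{proposition}

The example has a disconnected main level, a case which the index
argument in \cite{F1} does not cover. The extension which we construct
for (ii) exists in this case too; we do not claim that it agrees with
the one in (iii).

The proof in \cite{F1} rests on several substantial results. From
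\cite{Wen} it takes the normal splitting for non-immersed curves, the
comparison of kernels, and a vanishing theorem in terms of an adjusted
Chern number. The last of these depends on the asymptotic formula and on
the winding theory for eigenfunctions of Hofer-Wysocki-Zehnder
\cite{HWZ}. At the boundary it uses Long's index inequalities, together
with the energy estimate and the linear gluing theorem of \cite{F2}. We
use none of these. Beyond the Fredholm theory and the notion of
convergence needed to state the theorem, we only quote the similarity
principle. Part (i) comes from one application of Stokes' theorem. Part
(ii) holds because the first $b$ Fourier coefficients at a single
puncture identify $\Coker$ with a flat bundle. Part (iii) follows by
taking limits of cokernel elements, so that no solution ever has to be
glued.

Several of the ideas are borrowed. Counting zeros of normal sections
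goes back to \cite{Gr} and \cite{HLS}; for punctured curves and their
covers see \cite{Wen} and (\cite{Ge}, lemma 3.20). The inequality in
lemma \ref{winding} is due to \cite{HWZ}, and lemma \ref{normal} is a
special case of (\cite{Wen}, theorem 3), which builds on \cite{IS}. We
prove both directly, the first by the classical device of integrating a
Jacobian of definite sign. Studying cokernel elements through their
zeros and leading coefficients, and deforming to a complex linear
operator, follows the treatment of covers of orbit cylinders by
Hutchings and Taubes (\cite{HT}, section 2). For closed curves, cokernel
bundles of injective operators were extended over nodal curves by Lee
and Parker \cite{LP}.

We proceed as follows. Subsection 1.1 collects the standard facts, and
1.2 contains the Stokes argument. The three parts of theorem \ref{main}
are proved in 1.3, 1.4 and 1.5. Section two, on which the theorem does
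not depend, proves the two halves of proposition \ref{sharp}.

\section{Obstruction bundles for multiple covers}

\subsection{Cauchy-Riemann operators with elliptic ends}

Let $D$ be a real linear Cauchy-Riemann operator on a complex line
bundle $L$ over a punctured sphere $S$. Near every puncture, positive or
negative, we use holomorphic coordinates $(s,t)\in[0,\infty)\times S^1$
with $S^1=\IR/\IZ$. We say that $D$ has \emph{elliptic ends} if, in a
trivialization $\tau$ over the ends,
\[ D=\del_s+i\del_t+B(s,t), \]
where $B$ converges exponentially with all derivatives to a loop
$B_\infty(t)$ of symmetric real $2\times2$ matrices, and where for the
solution of $\dot\Psi=iB_\infty\Psi$, $\Psi(0)=1$, the matrix $\Psi(1)$
is conjugate to an irrational rotation. Write
$\Psi(1)=Qe^{2\pi i\theta}Q^{-1}$ with $Q\in SL_2(\IR)$. Then
$P(t)=\Psi(t)Qe^{-2\pi i\theta t}$ is a loop in $SL_2(\IR)$, and
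\begin{equation}\label{floquet}
\Psi(t)=P(t)\,e^{2\pi i\theta t}\,P(0)^{-1}.
\end{equation}
We fix the \emph{rotation number} $\theta\in\IR\setminus\mathbb{Q}$ by
requiring $P$ to be contractible. The Conley-Zehnder index of $\Psi$ is
then $2\floor{\theta}+1$. We use two textbook facts.

\smallskip
\noindent\emph{Fredholm theory} (\cite{Sch}, \cite{WenL}). The operator
$D:W^{1,p}\to L^p$ is Fredholm, and
\begin{equation}\label{index}
\ind D=\chi(S)+2c_\tau(L)+\sum(2\floor{\theta}+1)
      =2+2c_\tau(L)+2\sum\floor{\theta},
\end{equation}
where $c_\tau$ is the relative Chern number and the sums run over the
ends. Small exponential weights change neither kernel nor cokernel; in
particular, bounded solutions decay with all derivatives. The dual of
$\coker D$ is the kernel of the formal adjoint $D^*$, which acts on
$L^*$-valued $(1,0)$-forms. This is again a Cauchy-Riemann operator with
elliptic ends. Its rotation numbers are $-\theta$ and its index is
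$-\ind D$.

\smallskip
\noindent\emph{Similarity principle} (\cite{MDSa}, section 2.3). The
zeros of a nontrivial solution of $D\xi=0$ are isolated and have
positive degree.
\smallskip

As in \cite{F1} and \cite{BM}, the operator $D_u$ is defined on Sobolev
spaces with $p>2$ and a small exponential weight, and its domain
includes the variations of the complex structure on $S$. We have
\begin{equation}\label{indu}
\begin{aligned}
\ind u&=\dim\ker D_u-\dim\Aut(S)-\dim\coker D_u\\
      &=-\chi(S)+2c_\tau(u^*TX)+\sum(2\floor{\theta}+1),
\end{aligned}
\end{equation}
where the $\theta$ are the rotation numbers of the linearized Reeb flow,
run backwards at negative punctures. The space $\IM$ is a Hurwitz space,
hence a complex orbifold of complex dimension $b$. As in \cite{F1} we
regard $\CM$ as a smooth orbifold with corners; the choice of smooth
structure at the boundary will play no role. All bundles are understood
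in the orbifold sense.

\subsection{Winding numbers from Stokes' theorem}

Let $D$ have elliptic ends.

\begin{lemma}\label{winding}
If $\xi\in\ker D$ has no zero on the circle $\{s_0\}\times S^1$ of an
end, then its winding number on this circle satisfies
$\wind\xi\leq\floor{\theta}$.
\end{lemma}

\begin{proof}
Write $\xi=Pg$, so that $\wind g=\wind\xi$. By \eqref{floquet} the
equation becomes
\[ \del_sg+I\nabla_tg=Eg,\qquad I=P^{-1}iP,\qquad
   \nabla=d-2\pi i\theta\,dt, \]
where the matrix $E$ decays exponentially. There is $c>0$ with
$\det(x,Ix)=|Px|^2\geq c|x|^2$ for all $x\in\IC$, and therefore
\[ \det(\del_sg,\nabla_tg)\;\geq\;c|\nabla_tg|^2-|E||g||\nabla_tg|
   \;\geq\;-\frac{|E|^2|g|^2}{4c}. \]
For $\eps>0$ consider the one-form
\[ \alpha_\eps=\frac{\operatorname{Im}(\bar g\,\nabla g)}{|g|^2+\eps},
   \qquad
   d\alpha_\eps=\frac{2\eps\det(\del_sg,\nabla_tg)}{(|g|^2+\eps)^2}
   \,ds\wedge dt. \]
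It tends to zero as $s\to\infty$, so Stokes' theorem gives
\[ \int_{s=s_0}\alpha_\eps=-\int_{s\geq s_0}d\alpha_\eps
   \leq\frac1{2c}\int_{s\geq s_0}|E|^2\,
   \frac{\eps|g|^2}{(|g|^2+\eps)^2}\,ds\,dt. \]
Let $\eps\to0$. The left side tends to $2\pi(\wind g-\theta)$. The
fraction under the last integral is at most $1/4$ and tends to zero
pointwise, so the right side tends to zero.
\end{proof}

\begin{corollary}\label{count}
If $\ind D\leq0$, then $D$ is injective. In general, on every circle as
in lemma \ref{winding} we have
$\wind\xi>\floor{\theta}-\frac12\ind D$.
\end{corollary}

\begin{proof}
Given $0\neq\xi\in\ker D$, cut off each end along any circle without
zeros. The remaining surface contains $Z=c_\tau(L)+\sum\wind\xi$ zeros,
counted with degrees. By \eqref{index},
\[ Z+\sum\bigl(\floor{\theta}-\wind\xi\bigr)=\tfrac12\ind D-1, \]
and every term on the left is nonnegative.
\end{proof}

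\subsection{Infinitesimal deformations are multiple covers}

Since $v$ is immersed, it has a normal bundle $N=v^*TX/dv(TS')$. The
linearization $D_v$ sends $dv(\zeta)$ to $dv\circ\CR\zeta$, so it
induces a Cauchy-Riemann operator $D^N_v$ on $N$. At each end the
corresponding $\Psi$ is the linearized Reeb flow. The orbits are
elliptic and all their iterates are nondegenerate, so $D^N_v$ has
elliptic ends. For $u=v\circ\varphi$ we define $D^N_u=\varphi^*D^N_v$.
It has elliptic ends too: covering an end $m$ times replaces $\theta$ by
$m\theta$.

\begin{lemma}\label{normal}
We have $\ind D^N_u=\ind u-2b$ and $\coker D_u=\coker D^N_u$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{index}, \eqref{indu} and
\[ c_\tau(u^*TX)-c_\tau(\varphi^*N)=d\chi(S')=\chi(S)+b. \]
The projection $u^*TX\to\varphi^*N$ carries the image of $D_u$ onto the
image of $D^N_u$. So it suffices to show that every functional $\eta$
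annihilating the image of $D_u$ factors through this projection.

Let $y$ be a compactly supported $(0,1)$-form with values in $TS$. Up to
a tangent vector to Teichm\"uller space, $y$ equals $\CR\zeta$ for a
vector field $\zeta$ vanishing at the punctures. Since
$D_u(du(\zeta))=du\circ\CR\zeta$, the image of $D_u$ contains
$du\circ y$. Hence $\eta$, which is a locally integrable section,
vanishes on $du(TS)$. Away from the finitely many branch points,
$du(TS)$ is the kernel of the projection.
\end{proof}

We can now prove part (i), in the generality of (\cite{F1},
theorem 1.1).

\begin{theorem}\label{kernel}
If $\ind u\leq2b$, then $\ker D_u=T_u\IM^0$, and the cokernels form a
smooth bundle of rank $2b-\ind u$ over $\IM$.
\end{theorem}

\begin{proof}
By lemma \ref{normal} and corollary \ref{count}, $D^N_u$ is injective
and $\dim\coker D_u=2b-\ind u$. By \eqref{indu}, $\ker D_u$ has
dimension $2b+\dim\Aut(S)$, which is the dimension of its subspace
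$T_u\IM^0$. Locally on $\IM$ we can identify the domains so that
$\varphi$ does not vary on the ends. The $D^N_u$ then form a smooth
family of injective Fredholm operators, so their cokernels form a smooth
bundle.
\end{proof}

\subsection{Extending the bundle using Fourier coefficients}

From now on $\ind u=0$. If there are no punctures, then $\ind u=2d-2$,
so $d=1$ and $\CM$ is a point. Otherwise let $z_0$ be the first puncture
of $S$ and $m$ the local degree of $\varphi$ at $z_0$; we work on one
connected component of $\CM$ at a time. Near $z_0$ there are exactly $m$
systems of coordinates in which $\varphi(s,t)=(ms,mt)$, and they are
permuted by $t\mapsto t+1/m$. These choices are the asymptotic markers
at $z_0$. They make equal sense for buildings, and so they form a
principal $\IZ_m$-bundle over all of $\CM$. Let $\ell\to\CM$ be the
associated complex line bundle. Its transition functions are locally
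constant, so it is smooth, and the following implies part (ii).

\begin{theorem}\label{flat}
As a smooth real bundle, $\Coker$ is isomorphic to the restriction to
$\IM$ of a sum of $b$ tensor powers of $\ell$.
\end{theorem}

\begin{proof}
We first deform $D^N_v$ on the end below $z_0$. Contracting the loop $P$
in \eqref{floquet} to the identity gives paths $\Psi_r$, $r\in[0,1]$,
all with rotation number $\theta$. For $s\geq1$ we replace $B$ by
\[ B_r=-i\dot\Psi_r\Psi_r^{-1}+(1-r)(B-B_\infty), \]
and we interpolate between $B$ and $B_r$ for $0\leq s\leq1$. Note that
$B_0=B$ and $B_1=2\pi\theta$. The pull-backs of these operators have
elliptic ends and index $-2b$, so they are injective by corollary
\ref{count}. Their cokernels thus form a smooth bundle over
$[0,1]\times\IM$, and it suffices to treat $r=1$.

For $r=1$, an element $\eta=f\cdot(ds+i\,dt)$ of the dual of the
cokernel satisfies $\del_sf+i\del_tf+2\pi\vartheta f=0$ near $z_0$,
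where $\vartheta=-m\theta$. Since $f$ decays,
\[ f=\sum_{k\leq\floor{\vartheta}}a_k\,
     e^{2\pi(k-\vartheta)s}e^{2\pi ikt}. \]
If $\eta\neq0$, then its winding number for large $s$ is the largest $k$
with $a_k\neq0$. Corollary \ref{count}, applied to the adjoint operator,
shows that this $k$ exceeds $\floor{\vartheta}-b$. Hence
\[ \eta\longmapsto
   (a_k)_{\floor{\vartheta}-b<k\leq\floor{\vartheta}}\in\IC^b \]
is injective, and by dimension it is an isomorphism. It is smooth in
$u$, because $a_k$ is an integral over a circle. Shifting $t$ by $1/m$
multiplies $a_k$ by $e^{2\pi ik/m}$, so $a_k$ takes values in a power of
$\ell$. Passing to duals gives the claim.
\end{proof}

\subsection{Cokernels of buildings without gluing}

The domain of a building $u\in\CM$ is a tree of spheres, joined at nodes
and at pairs of punctures. Each component is constant, or covers $v$, or
covers the orbit cylinder over an end of $v$. Orbit cylinders are
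immersed, so every component carries a pulled-back normal operator. The
operators $D_u$ and $D^N_u$ are the direct sums over the components,
restricted to sections which match at the nodes. The Conley-Zehnder
terms of paired punctures cancel in \eqref{index}, while a node raises
the total Euler characteristic by two and imposes two real conditions.
Hence
\begin{equation}\label{lower}
\ind D^N_u=-2b\qquad\text{for all }u\in\CM.
\end{equation}

Let $S^\circ$ be the domain without its nodes and punctures, and let
$\OO_u=(\coker D^N_u)^*$. Then $\OO_u$ consists of the solutions $\eta$
of the adjoint equation on $S^\circ$ which are bounded in cylindrical
coordinates and have opposite residues $\lim\oint\eta$ at the two
branches of each node. Indeed, such forms annihilate the image by
Stokes' theorem. Conversely, let $\eta$ annihilate the image and let $x$
be a coordinate centred at a branch of a node. Testing on sections
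divisible by $x$ shows that $x\eta$ solves a Cauchy-Riemann equation
with bounded coefficients. So $x\eta$ is continuous, and Stokes' theorem
gives the residue condition.

We still have $\coker D_u=\coker D^N_u$. On nonconstant components, with
the nodes as marked points, the proof of lemma \ref{normal} shows that
an annihilator of the image of $D_u$ has no tangential part. On a tree
of constant components its tangential part is then a meromorphic
one-form with at most simple poles, of opposite residues, at the inner
nodes only. Such a form vanishes, as one sees by starting at the leaves.

We need one estimate, which is the usual variation of constants. Here
$\|\cdot\|$ is the norm of $L^2(S^1,\IC)$, and
$A=-i\del_t-B_\infty(t)$ for any loop $B_\infty$ of symmetric matrices.

\begin{lemma}\label{neck}
Let $f$ be a bounded solution of $\del_sf=Af+Ef$ on
$[a,a']\times S^1$, where $a'\leq\infty$ and
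$\int\sup_t|E|\,ds\leq\frac12$. Then
$\sup_s\|f(s)\|\leq2\|f(a)\|+2\|f(a')\|$, where the last term is omitted
if $a'=\infty$.
\end{lemma}

\begin{proof}
The operator $A$ is self-adjoint with discrete spectrum. Let $\Pi_+$ and
$\Pi_-$ be the projections onto its positive and nonpositive eigenspaces.
For $a'<\infty$,
\begin{align*}
f(s)={}&e^{(s-a)A}\Pi_-f(a)+\int_a^se^{(s-r)A}\Pi_-(Ef)(r)\,dr\\
 &+e^{(s-a')A}\Pi_+f(a')-\int_s^{a'}e^{(s-r)A}\Pi_+(Ef)(r)\,dr.
\end{align*}
All the exponentials have norm at most one, so the two integrals
together contribute at most $\frac12\sup\|f\|$. For bounded $f$ the
third term tends to zero as $a'\to\infty$.
\end{proof}

Recall what convergence $u_n\to u$ in $\CM$ means \cite{BEHWZ}. Compact
subsets of $S^\circ$ are identified with subsets of the domains of all
nearby buildings. On them the complex structures and, up to translation,
the covering maps vary continuously in $C^\infty$; hence so do the
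adjoint equations. Outside a large compact subset of $S^\circ$, the
domain of $u_n$ consists of finite or half-infinite cylinders, whose
coordinates converge to cylindrical coordinates on $S^\circ$. A cylinder
at a puncture of $u$ is an unbranched cover of a piece of an end of $v$
or of an orbit cylinder. A cylinder at a node of $u$ is mapped by
$\varphi_n$, up to translation, into a fixed small disc.

\begin{lemma}\label{limit}
Let $u_n\to u$ in $\CM$. There is a compact set $K\subset S^\circ$ such
that every sequence $\eta_n\in\OO_{u_n}$ which is bounded on $K$ has a
subsequence converging in $C^\infty_{\mathrm{loc}}(S^\circ)$ to an
element of $\OO_u$.
\end{lemma}

\begin{proof}
On each cylinder write $\eta_n=f\cdot(ds+i\,dt)$, and let $\rho$ be the
distance to the boundary. For $\rho\geq1$ the adjoint equation has the
form
\[ \del_sf=Af+Ef,\qquad|E|\leq Ce^{-\delta\rho}, \]
with $C,\delta>0$ independent of $n$. At a puncture this is the
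exponential convergence of $B$. At a node we trivialize $N$ over the
disc; then $A=-i\del_t$ and $|E|\leq C|d\varphi_n|$, and the Laurent
expansion of the bounded function $\varphi_n$ gives
$|d\varphi_n|=O(e^{-2\pi\rho})$.

Choose $R$ so large that lemma \ref{neck} applies to the parts
$\rho\geq R$, and choose $K$ to contain everything outside the parts
$\rho>R+1$. Then lemma \ref{neck} and interior elliptic estimates bound
the $\eta_n$ uniformly, and a subsequence converges in
$C^\infty_{\mathrm{loc}}$ to a bounded solution.

At a node we have $\frac{d}{ds}\int f\,dt=\int Ef\,dt$. So the integrals
of $\eta_n$ over the two circles $\rho=R'$, oriented around their
respective branches, add up to $O(e^{-\delta R'})$. If the node is
already present in $u_n$, we use here the residue condition for
$\eta_n$. Letting $n\to\infty$ and then $R'\to\infty$ shows that the
limit has opposite residues.
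\end{proof}

\begin{proof}[Proof of theorem \ref{main} (iii)]
Let $u\in\CM^*$. Choose $2b$ functionals on $\OO_u$, each a real
component of the value at a point of $S^\circ$, which together give an
isomorphism $\ev:\OO_u\to\IR^{2b}$. They are also defined on $\OO_{u'}$
for all $u'$ in a chart around $u$.

If $u_n\to u$, $\eta_n\in\OO_{u_n}$ and $\ev(\eta_n)$ is bounded, then
$\eta_n$ is bounded on $K$. Otherwise we could rescale a subsequence to
$\sup_K|\eta_n|=1$, and lemma \ref{limit} would give a nonzero element
of $\OO_u$ in the kernel of $\ev$. This has two consequences. First,
$\ev$ is injective on $\OO_{u'}$ for $u'$ near $u$. As
$\dim\OO_{u'}\geq2b$ by \eqref{lower}, it is bijective, and $\CM^*$ is
open. Second, by lemma \ref{limit}, for fixed $c\in\IR^{2b}$ the form
$\ev^{-1}(c)\in\OO_{u'}$ depends continuously on $u'$ in
$C^\infty_{\mathrm{loc}}$. This holds at $u$ and, by the same argument,
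at every nearby building. So the maps $\ev$ are local trivializations
with continuous transition functions, and over $\IM$ they give the dual
of $\Coker$.

It remains to extend the smooth structure from $\IM$, which can be done
for any continuous bundle. Suppose that it is defined over an open set
$U\supset\IM$. Over a chart $V$, a trivialization, made equivariant by
averaging, gives a second smooth structure. Over $U\cap V$ use a
partition of unity to approximate the identity by a smooth isomorphism
from the second structure to the first, with error tending to zero at
the frontier of $U\cap V$ in $V$. It extends by the identity to a
continuous automorphism over $V$. This automorphism carries the second
structure to one which agrees with the first over $U\cap V$. Now repeat
with countably many charts.
\end{proof}

\section{Application: The cokernels at the boundary}

By \eqref{lower} we have $\dim\coker D_u=2b+\dim\ker D^N_u$. Thus a
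building lies in $\CM^*$ exactly when its normal operator is injective.
We use this to prove proposition \ref{sharp}.

\subsection{Cokernels cannot jump for planes and cylinders}

\begin{proposition}
A building $u\in\CM$ lies in $\CM^*$ if $v$ has at most two punctures,
or if only one component of $u$ covers $v$.
\end{proposition}

\begin{proof}
We may assume that $v$ has punctures. By corollary \ref{count} it
suffices to show $\ind D^N_w\leq0$ for each nonconstant component $w$.
Indeed, an element of $\ker D^N_u$ is constant on the other components,
and then vanishes there by the matching conditions.

Let $w$ have degree $d_w$, $\nu$ punctures and $b_w$ branch points. Put
$\Theta=c_\tau(N)+\sum\theta$ for the curve which it covers; for an
orbit cylinder $\Theta=0$. By \eqref{index},
\[ d_w\Theta-\nu<\tfrac12\ind D^N_w-1<d_w\Theta. \]
So $\Theta\leq0$ implies $\ind D^N_w\leq0$. This settles the covers of
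orbit cylinders, and we may assume that $\Theta>0$ for $v$. If the
covered curve has $\Theta\geq0$ and at most two punctures, then
$b_w\geq\nu-2$, so the even number $\ind w=\ind D^N_w+2b_w$ exceeds $-2$
and is nonnegative.

The indices of all components, plus twice the number of nodes, add up to
zero. Constant components have index $-2$, and there are at least as
many nodes as constant components. So the indices of the nonconstant
components have nonpositive sum. Under either hypothesis it follows that
each cover $w$ of $v$ has $\ind D^N_w\leq\ind w\leq0$.
\end{proof}

\subsection{A jump for a sphere with three punctures}

Choose irrational numbers $\beta_1,\beta_2\in(\frac25,\frac12)$ and
$\beta_3\in(\frac23,1)$. The diagonal in $S^2\times S^2$ is a symplectic
sphere of self-intersection two. Around three of its points choose
Darboux coordinates in which it is $\{z_2=0\}$. Remove the small
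ellipsoids $\{|z_1|^2+\beta_j|z_2|^2<\eps\}$ and attach negative
cylindrical ends to obtain $X$. The rest of the diagonal, extended by
orbit cylinders, is an embedded symplectic surface, and we choose $J$ so
that it is holomorphic. This gives a curve
$v:\IC\setminus\{0,1\}\to X$, whose punctures $\infty,0,1$ we take to
correspond to $j=1,2,3$.

In the Darboux trivializations $c_\tau(N)=2$, and the rotation numbers
are $-\beta_j$. For a cover $w$ of degree $d_w$, formula \eqref{index}
becomes
\begin{equation}\label{example}
\tfrac12\ind D^N_w=1+2d_w-\sum\lceil m\beta_j\rceil,
\end{equation}
with one term for each end of multiplicity $m$ over the $j$-th puncture.
In particular $v$ is rigid. For large $c>0$ consider
\[ \varphi_c(z)=c\,z^2(z-1)^3+3z^4-8z^3+6z^2. \]
Its multiplicities over $\infty,0,1$ are $(5)$, $(2,1,1,1)$ and
$(3,1,1)$, so $b=1$. The right side of \eqref{example} is
$11-(3+4+5)=-1$. Hence $\ind(v\circ\varphi_c)=0$, and the hypotheses of
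theorem \ref{main} hold.

As $c\to\infty$ we have
\[ \varphi_c(c^{-1/2}x)\to-x^2,\qquad
   \varphi_c(1+c^{-1/3}y)\to1+y^3,\qquad
   c^{-1}\varphi_c(z)\to z^2(z-1)^3. \]
So $v\circ\varphi_c$ converges to a two-level building $u$ without
nodes. Its main level consists of a double cover $w_1$ and a triple
cover $w_2$ of $v$, which are joined in the lower level by a pair of
pants over the first orbit. By \eqref{example},
\[ \tfrac12\ind D^N_{w_1}=5-(1+1+2)=1,\qquad
   \tfrac12\ind D^N_{w_2}=7-(2+3+3)=-1. \]
Neither cover has interior branch points, so the main level has total
index zero. But $\ker D^N_{w_1}$ has dimension at least two, and
therefore $\dim\coker D_u\geq4$, whereas $\Coker$ has rank two. This
completes the proof of proposition \ref{sharp}.

\end{document}
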